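\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Restricting movement in diffusive SIS epidemic models]{Restricting movement in diffusive SIS epidemic models: uniform suppression versus recurrent outbreaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the SIS reaction-diffusion model with incidence $\beta(x)SI/(m(x)+S+I)$ in a bounded habitat. A central prediction for this model is that slowing the susceptible population drives the infection to zero whenever the habitat has a low-risk site. This prediction comes from equilibria and from limit systems without susceptible diffusion. We decide it for time-dependent solutions with a small positive diffusion rate $d_S$: it holds in every such environment if and only if $m\equiv0$. If $m\equiv0$, the infected density of every solution is eventually at most $Cd_S^{1/8}$, whether or not the endemic equilibrium is stable. For every $m\not\equiv0$, and also for mass action, there are smooth time-independent environments in which, for all small $d_S$, a small introduction causes infinitely many outbreaks. The infected fraction at the peaks can be made as close to one as desired. Slowing the infected population, by contrast, brings all solutions close to one profile for every $m$, and makes the endemic equilibrium globally attractive when $m\equiv0$.
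\end{abstract}

\maketitle

\section{Introduction}

Restrictions on movement are among the oldest measures against infectious diseases. Their effect depends on where people live and on how transmission and recovery vary from place to place, so it is natural to study them with spatial models. A basic example is the SIS (susceptible-infected-susceptible) system
\begin{equation}\label{SIS}
\begin{cases}
\displaystyle \p_tS=d_S\Delta S-\frac{\beta(x)SI}{m(x)+S+I}+\gamma(x)I, & x\in\Omega,\ t>0,\\[3mm]
\displaystyle \p_tI=d_I\Delta I+\frac{\beta(x)SI}{m(x)+S+I}-\gamma(x)I, & x\in\Omega,\ t>0,\\[2mm]
\p_\nu S=\p_\nu I=0, & x\in\p\Omega,\ t>0,\\
S(0,x)=S_0(x),\ \ I(0,x)=I_0(x), & x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded smooth domain with outer normal $\nu$. The susceptible and infected densities $S$ and $I$ diffuse at rates $d_S,d_I>0$, while $\beta$, $\gamma$ and $m$ describe transmission, recovery and saturation. The total population $N=\int_\Omega(S+I)\,dx$ is constant in time. The case $m\equiv0$ of standard incidence is the model of Allen, Bolker, Lou and Nevai \cite{ABLN}. The saturated case $m\not\equiv0$ was studied by Gao, Lei, Peng and Zhang \cite{GLPZ}.

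The main conclusion drawn in \cite{ABLN} is that the disease can be eliminated by making $d_S$ small, provided that $\beta<\gamma$ somewhere. Conclusions of this kind have been reached in two ways. The first is to compute the limit of the endemic equilibria as $d_S\to0$ or $d_I\to0$; see \cite{ABLN,GLPZ,Peng}, and \cite{CS,WZ} for the mass action incidence $\beta SI$. The second is to set one diffusion rate equal to zero and to study the resulting parabolic-ODE system; see \cite{CS,PSW,SW}. In particular, Peng, Salako and Wu \cite[Theorem 2.3]{PSW} proved for the saturated model that $I\to0$ as $t\to\infty$ if $d_S=0$ and $\beta<\gamma$ somewhere. They left the passage from \eqref{SIS} to the parabolic-ODE systems to future work.

Neither approach describes the long-time behavior of \eqref{SIS} when a diffusion rate is small but positive. The second exchanges two limits. The first presumes that solutions converge to an equilibrium, a question raised in \cite{ABLN}. For $m\equiv0$, Peng and Liu \cite{PL} proved convergence when $d_S=d_I$ or $\beta/\gamma$ is constant, and a result for $\beta>2\gamma$ is quoted in \cite{LSZZ}. Bai, Du, Li and Zhou \cite{BDLZ} obtained local stability in several regimes, including small $d_I$ with $\beta>\gamma$. However, Li, Song, Zhang and Zhou \cite{LSZZ} recently constructed unstable endemic equilibria and small-amplitude periodic solutions with $d_S<d_I$. So the presumption is false in general.

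The aim of this paper is to determine what restricting movement does to the solutions of \eqref{SIS} themselves. We prove that the conclusion of \cite{ABLN} is correct for all solutions when $m\equiv0$, and that it can fail completely for every other $m$. In our examples all equilibria have $I=O(d_S)$ and the parabolic-ODE system predicts extinction, yet almost the whole population is infected again and again. For small $d_I$ we confirm the prediction of the parabolic-ODE system for all $m$, and we prove global attractivity of the endemic equilibrium when $m\equiv0$.

Some familiar ideas enter the proofs. The suppression estimate uses the time integral of $I$, as in the classical final size relation, and a logarithmic inequality of the kind used to compare time-dependent and averaged principal eigenvalues \cite{HSV}. The outbreaks are relaxation oscillations with a delayed loss of stability; see \cite{JKPS} for this phenomenon in epidemic ODEs. Their mechanism resembles the pulsing of a laser with a saturable absorber \cite{Erneux}. No result of these three papers is used.

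Section 2 states the main results. Sections 3 and 4 contain the proofs for small $d_S$ and for small $d_I$, respectively. Section 5 discusses the consequences for disease control.

\section{Statement of main results}

We assume throughout that $\beta,\gamma,m\in C^1(\bar\Omega)$, $\beta,\gamma>0$ and $m\ge0$, and we fix $N>0$. By a \emph{solution} we mean the global classical solution with nonnegative data $S_0,I_0\in C(\bar\Omega)$ such that $I_0\not\equiv0$ and $\int_\Omega(S_0+I_0)\,dx=N$. Both components are positive for $t>0$. As in \cite{ABLN,PSW}, the high-risk and low-risk regions are
\[
H^+=\{x\in\bar\Omega:\beta(x)>\gamma(x)\},\qquad H^-=\{x\in\bar\Omega:\beta(x)<\gamma(x)\}.
\]

\subsection{Results for small $d_S$}
We begin with an elementary bound, valid for every $m$.

\begin{prop}\label{average}
Fix $d_I>0$ and suppose that $H^-\ne\emptyset$. There is $C=C(\Omega,\beta,\gamma,d_I)$ such that every solution of \eqref{SIS} satisfies
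\[
\int_t^{t+T}\|I(s,\cdot)\|_\infty\,ds\le CN(1+d_ST),\qquad t\ge2,\ T>0.
\]
\end{prop}

Thus all equilibria and all long-time averages have $I=O(d_S)$. The bound still allows one outbreak of order one in each time interval of length $1/d_S$. Our first theorem excludes this for standard incidence.

\begin{tm}\label{suppression}
Fix $d_I>0$ and suppose that $m\equiv0$ and $H^-\neq\emptyset$. There is $C=C(\Omega,\beta,\gamma,d_I)$ such that, for every $d_S>0$, every solution of \eqref{SIS} satisfies
\[
\limsup_{t\to\infty}\|I(t,\cdot)\|_\infty\le CN\,d_S^{1/8}.
\]
\end{tm}

The next theorem shows that any saturation, however weak or localized, can destroy this conclusion.

\begin{tm}\label{outbreaks}
Let $\Omega$, $N$, $d_I>0$, $m\not\equiv0$ and $\eta\in(0,1)$ be given. There are positive functions $\beta,\gamma\in C^\infty(\bar\Omega)$ with $H^-\neq\emptyset$, and constants $d_0,\rho,c,C>0$, such that the following hold for every $0<d_S\le d_0$.
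\begin{itemize}
\item[\rm(i)] Every solution of \eqref{SIS} with $\|S_0-N/|\Omega|\|_\infty+\|I_0\|_\infty\le\rho$ satisfies
\begin{equation}\label{peaks}
\limsup_{t\to\infty}\int_\Omega I\,dx\ge(1-\eta)N,\qquad
\liminf_{t\to\infty}\int_\Omega I\,dx\le Ne^{-c/d_S}.
\end{equation}
\item[\rm(ii)] There is a positive time-periodic solution satisfying \eqref{peaks}, with minimal period between $c/d_S$ and $C/d_S$.
\end{itemize}
\end{tm}

To combine the two theorems, define the largest recurrent prevalence by
\[
\Pi(d_S;\beta,\gamma)=\sup_{\text{solutions}}\ \limsup_{t\to\infty}\frac1N\int_\Omega I(t,x)\,dx .
\]

\begin{coro}\label{dichotomy}
For any $\Omega$, $N$, $d_I$ and $m$,
\[
\sup_{\beta,\gamma:\ H^-\ne\emptyset}\ \limsup_{d_S\to0}\Pi(d_S;\beta,\gamma)=
\begin{cases}0&\text{if } m\equiv0,\\ 1&\text{if } m\not\equiv0.\end{cases}
\]
\end{coro}

For mass action, the condition that guarantees extinction when $d_S=0$ is $N<\int_\Omega\gamma/\beta\,dx$; see \cite{CS,SW}. It does not prevent outbreaks either.

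\begin{tm}\label{massaction}
Theorem \ref{outbreaks} remains true if the incidence in \eqref{SIS} is replaced by $\beta(x)SI$ and the property $H^-\ne\emptyset$ is replaced by $N<\int_\Omega\gamma/\beta\,dx$.
\end{tm}

\subsection{Results for small $d_I$}
Let $R=\beta/\gamma$. For a constant $\sigma>0$ put $\Theta_\sigma=((R-1)\sigma-m)_+$, and let $\sigma^*$ be the unique root of $\sigma|\Omega|+\int_\Omega\Theta_\sigma\,dx=N$.

\begin{tm}\label{smalldI}
Fix $d_S>0$.
\begin{itemize}
\item[\rm(i)] For every $m\ge0$,
\[
\lim_{d_I\to0}\ \sup_{\text{\rm solutions}}\ \limsup_{t\to\infty}
\big(\|S(t,\cdot)-\sigma^*\|_\infty+\|I(t,\cdot)-\Theta_{\sigma^*}\|_\infty\big)=0 .
\]
\item[\rm(ii)] If $m\equiv0$ and $H^+\ne\emptyset$, there is $d_1>0$ such that, for $0<d_I\le d_1$, every solution of \eqref{SIS} converges uniformly to the endemic equilibrium as $t\to\infty$.
\end{itemize}
\end{tm}

The profile in (i) is the one found for $d_I=0$ and $I_0>0$ in \cite[Proposition 2.5]{PSW}, under two further hypotheses on the coefficients. Neither is needed here. In (ii), the function $\beta-\gamma$ may change sign and may vanish on a set of positive measure.

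\section{Proof of main results for small $d_S$}

\subsection{Preliminaries}
In all proofs we use the normalized measure $dx/|\Omega|$. The symbols $\int$, $|\cdot|$ (for sets) and $\|\cdot\|_p$ refer to it. Dividing $S$, $I$ and $m$ by the mean density, we may assume that $\int(S+I)=1$. We write
\[
i(t)=\int I(t,\cdot),\qquad q(x,S,I)=\frac{\beta S}{m+S+I}-\gamma,\qquad f=qI .
\]
The function $q$ is bounded. The function $f$ is Lipschitz in $(S,I)\in[0,\infty)^2$ and nondecreasing in $S$, and $f\le\beta S-\gamma I$.

Let $P_\tau$ be the Neumann heat semigroup. Its kernel satisfies
\begin{equation}\label{kernel}
\begin{gathered}
ce^{-C/\tau}\le p_\tau(x,y)\le C\tau^{-n/2}e^{-c|x-y|^2/\tau}\quad(0<\tau\le1),\\
|p_\tau(x,y)-1|\le Ce^{-c\tau}\quad(\tau\ge1),
\end{gathered}
\end{equation}
with positive constants depending on $\Omega$. These are the standard Gaussian bounds \cite{GS} and the spectral gap. If $|q|\le Q$, the comparison principle gives
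\begin{equation}\label{comparison}
e^{-Qs}P_{d_Is}I(t)\le I(t+s)\le e^{Qs}P_{d_Is}I(t),\qquad
S(t+s)\ge e^{-\|\beta\|_\infty s}P_{d_Ss}S(t).
\end{equation}
Taking $s=1$ and using $|i'|\le Qi$ and the parabolic gradient estimate, we obtain
\begin{equation}\label{harnack}
c\,i(t)\le I(t,x)\le C\,i(t),\qquad|\nabla I(t,x)|\le C\,i(t),\qquad t\ge2,
\end{equation}
with constants depending only on $\Omega,\beta,\gamma,d_I$. Also, as in \cite[Lemma 4.1]{PSW}, the inequality $(\int S)'\ge(\min\gamma)(1-\int S)-\|\beta\|_\infty\int S$ gives
\begin{equation}\label{mass}
\liminf_{t\to\infty}\int S\ge c(\beta,\gamma)>0 .
\end{equation}
In this section we write $\e=d_S$.

\begin{proof}[Proof of Proposition \ref{average}]
Choose $0\le\xi\in C_c^\infty(H^-\cap\Omega)$ with $\xi\not\equiv0$. By \eqref{harnack},
\[
\frac{d}{dt}\int\xi S\ge\e\int S\Delta\xi+\int(\gamma-\beta)\xi I\ge-C\e+c\|I\|_\infty .
\]
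Integrate in time and use $0\le\int\xi S\le\|\xi\|_\infty$.
\end{proof}

\subsection{Suppression under standard incidence}
In this subsection $m\equiv0$ and $H^-\ne\emptyset$, and $c,C$ depend only on $\Omega,\beta,\gamma,d_I$. By \eqref{harnack}, it suffices to treat $\e\le2^{-8}$. Put $a=\beta-\gamma$. Let $\lambda$ be the principal Neumann eigenvalue of $d_I\Delta+a$, with eigenfunction $\varphi>0$. Then $y=\int\varphi I$ satisfies
\begin{equation}\label{y}
y'=\lambda y-\int\frac{\beta\varphi I^2}{S+I}.
\end{equation}
By the Cauchy--Schwarz inequality, $\int I^2/(S+I)\ge i^2$. So if $\lambda\le0$, then $y'\le-cy^2$ and $I\to0$. From now on we assume that $\lambda>0$.

\begin{lem}\label{apriori}
Every solution satisfies, for all large $t$,
\[
S(t,\cdot),\ I(t,\cdot)\ge e^{-C/\sqrt\e}\qquad\text{and}\qquad\e\int_t^{t+1/\e}\|\Delta S\|_2^2\,ds\le C .
\]
\end{lem}

\begin{proof}
The lower bound for $S$ follows from \eqref{comparison} with $s=\e^{-1/2}$, together with \eqref{kernel} and \eqref{mass}. Then \eqref{y} and \eqref{harnack} give $y'\ge y(\lambda-Ce^{C/\sqrt\e}y)$, which yields the lower bound for $I$.

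Let $z=\|\nabla S\|_2$. Since $f_S\ge0$, $|f_I|\le C$ and $|\nabla_xf|\le CI$, it follows from \eqref{harnack} that
\begin{equation}\label{H1}
\tfrac12(z^2)'+\e\|\Delta S\|_2^2=-\int(f_S\nabla S+f_I\nabla I+\nabla_xf)\cdot\nabla S\le C\,i\,z .
\end{equation}
As $\|\Delta S\|_2^2\ge cz^2$, we get $z(t)\le e^{-c\e(t-2)}z(2)+C\int_2^te^{-c\e(t-s)}i(s)\,ds$. By Proposition \ref{average}, the integral of $i$ over any interval of length $1/\e$ in $[2,\infty)$ is at most $C$. Hence $z\le C$ for large $t$. Integrating \eqref{H1} completes the proof.
\end{proof}

In the next lemma and in the proof that follows it, $\iint$ denotes the integral over $J\times\Omega$, where $J$ is a compact time interval.

\begin{lem}\label{log}
Let $w$ be a classical solution of $\p_tw\ge d(\Delta w+|\nabla w|^2)+V$ on $J\times\bar\Omega$, with $\p_\nu w=0$ and $|w|\le\Lambda$. If $\psi$ is Lipschitz in $x$ and $\psi^2$ is Lipschitz in $t$, then
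\[
\iint V\psi^2\le d\iint|\nabla\psi|^2+\Lambda\Big(2\|\psi\|_\infty^2+\iint|\p_t\psi^2|\Big).
\]
\end{lem}

\begin{proof}
We have $\int(\Delta w+|\nabla w|^2)\psi^2=\int|\psi\nabla w-\nabla\psi|^2-\int|\nabla\psi|^2$. Multiply the inequality by $\psi^2$ and integrate by parts in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suppression}]
Set $\alpha=\e^{1/8}\le\frac12$ and $T=\e^{-3/4}$. Let $t_1$ be so large that \eqref{harnack} and Lemma \ref{apriori} apply on $J=[t_1-T,t_1]$. By \eqref{harnack}, it is enough to show that $i(t_1)\le C\alpha$. For $t\in J$ define
\[
U(t,x)=\int_t^{t_1}I\,dt',\qquad u(t)=\int_t^{t_1}i\,dt',\qquad F(t,x)=\int_t^{t_1}f\,dt',\qquad\phi=\frac U{\sqrt u},
\]
with $\phi(t_1,\cdot)=0$. Proposition \ref{average} and \eqref{harnack} give
\begin{equation}\label{phi}
u\le C,\qquad c\le U/u\le C,\qquad\phi^2+|\nabla\phi|^2\le C,\qquad|\p_t\phi^2|\le Ci .
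\end{equation}
In particular, $\iint|\p_t\phi^2|\le C$.

\smallskip\noindent{\bf Step 1: reduction to an estimate for $F-qU$.}
The equation of $I$ gives $I(t_1)-I(t)=d_I\Delta U+F$. Multiplying by $U/u$ and integrating, we find
\[
cT\,i(t_1)\le C+\iint\big(q\phi^2-d_I|\nabla\phi|^2\big)+\iint(F-qU)\frac Uu .
\]
Lemma \ref{log} applies to $w=\log I$ with $d=d_I$, $V=q$, $\Lambda=C\e^{-1/2}$ and $\psi=\phi$. Therefore
\begin{equation}\label{step1}
cT\,i(t_1)\le C\e^{-1/2}+\iint(F-qU)\frac Uu .
\end{equation}

\smallskip\noindent{\bf Step 2: a lower bound for $q$ where $S$ is small.}
Put $s=S/(S+I)$. Then
\[
-\frac fS=\Gamma(x,s):=\frac{(\gamma-\beta s)(1-s)}s,
\]
and $\Gamma$ is convex in $s$. Let
\[
s_*=\min\{1,\gamma/\beta\},\qquad s_\alpha=(1-\alpha)s_*,\qquad\frac1\omega=\frac\gamma{\beta s_\alpha^2}-1 .
\]
Since $s_*^2\le\gamma/\beta$, we have $1/\omega\ge2\alpha$. The Lipschitz constant of $1/\omega$ is at most $C$, so $|\nabla\sqrt\omega|\le C\alpha^{-3/2}$. Moreover $\Gamma(x,s_\alpha)\ge0$ and $\p_s\Gamma(x,s_\alpha)=-\beta/\omega$. Convexity gives $\omega\Gamma\ge\beta(s_\alpha-s)$, and hence
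\begin{equation}\label{tangent}
\min\{a,0\}-q=\beta(s_*-s)\le\beta\alpha+\omega\Gamma .
\end{equation}

Now let $\chi=\alpha/(S+\alpha)$ and $\Psi(S)=\log\frac S{S+\alpha}$. Then $\Psi'=\chi/S$, and
\[
-\Psi''=S^{-2}-(S+\alpha)^{-2}\ge\big(S^{-1}-(S+\alpha)^{-1}\big)^2=(\Psi')^2 .
\]
So $w=\Psi(S)$ satisfies $\p_tw\ge\e(\Delta w+|\nabla w|^2)+\chi\Gamma$, and $|w|\le C\e^{-1/2}$ by Lemma \ref{apriori}. Lemma \ref{log} with $\psi=\sqrt\omega\,\phi$ yields
\begin{equation}\label{step2}
\iint\omega\chi\Gamma\phi^2\le C\e T\alpha^{-3}+C\e^{-1/2}\alpha^{-1}.
\end{equation}

\smallskip\noindent{\bf Step 3: an upper bound for $F$.}
Since $q\le a$, we have $F\le aU$. By the equation of $S$, we also have
\[
F(t)=S(t)-S(t_1)+E(t)\le S(t)+|E(t)|,\qquad E(t)=\e\int_t^{t_1}\Delta S\,dt' .
\]
Lemma \ref{apriori} gives $\|E(t)\|_2\le C\sqrt{\e T}$. Where $a\le0$ we use the first bound. Where $a>0$ we combine the two bounds with weights $1-\chi$ and $\chi$, evaluated at $(t,x)$. Since $\chi S\le\alpha$, in both cases
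\[
F\le\big[(1-\chi)a+\chi\min\{a,0\}\big]U+\alpha+|E| .
\]
Furthermore,
\[
(1-\chi)(a-q)=\frac S{S+\alpha}\cdot\frac{\beta I}{S+I}\le\frac{\beta I}\alpha .
\]
Together with \eqref{tangent}, this shows that
\[
F-qU\le\Big[\frac{\beta I}\alpha+\beta\alpha+\omega\chi\Gamma\Big]U+\alpha+|E| .
\]
We insert this into \eqref{step1}, use \eqref{phi} and \eqref{step2}, and divide by $T$:
\[
i(t_1)\le C\Big(\frac{1}{\sqrt\e\,\alpha T}+\alpha+\frac\e{\alpha^3}+\sqrt{\e T}\Big)\le C\e^{1/8}.\qedhere
\]
\end{proof}

\subsection{Construction of an environment with recurrent outbreaks}
The environment has three parts. A large set $A$ feeds the outbreak, and a thin low-risk set $B$ collects the individuals who recover. A tiny ball $G\subset A$ has very fast transmission and recovery. It is almost neutral during an outbreak, but afterwards it removes infection until the susceptible density near it is restored.

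Let $m\not\equiv0$ and $\eta\in(0,1)$. Write $D(x,r)$ for an open ball, and pick $x_0\in\Omega$ with $m(x_0)>0$. By Vitali's covering theorem there are finitely many disjoint balls $D(x_j,r_j)\Subset\Omega$, $j=0,1,\dots$, with $r_j\le r_0$ and total measure greater than $1-\eta/4$. Fix $\theta\in(0,1)$ with $\theta^n>1-\eta/4$, and set
\[
A=\bigcup_jD(x_j,\theta r_j),\qquad B=\bigcup_jD(x_j,r_j)\setminus A,\qquad
S^\sharp=1-\one_A+\frac{|A|}{|B|}\one_B .
\]
Then $|A|>1-\eta/2$. The function $S^\sharp$ will approximate the susceptible density just after an outbreak.

\begin{lem}\label{potential}
There are $c_0>0$ and a neighborhood $D_0$ of $x_0$ such that
\[
\int_0^\tau(P_sS^\sharp-1)\,ds\le-c_0\min\{\tau,1\}\quad\text{on }D_0,\text{ for all }\tau>0 .
\]
\end{lem}

\begin{proof}
In each ball $D(x_j,r_j)$ the function $S^\sharp-1$ is radial and has integral zero, and its integral over every smaller concentric ball is negative. Hence $S^\sharp-1=\Delta\zeta$, where $\zeta\in C^{1,1}(\bar\Omega)$ vanishes outside the balls and is radially decreasing in each of them. By scaling, $\zeta(x_j)$ is a fixed positive multiple of $r_j^2$, so $\zeta(x_0)=\max\zeta$. The integral in the lemma equals $P_\tau\zeta-\zeta$.

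Since $S^\sharp=0$ near $x_0$, there is $\tau_*>0$ such that $P_sS^\sharp\le\frac12$ on a fixed neighborhood of $x_0$ for $s\le\tau_*$. This settles the case $\tau\le\tau_*$. For $\tau\ge\tau_*$, the strong maximum principle gives $P_\tau\zeta\le\max P_{\tau_*}\zeta<\zeta(x_0)$, and the claim follows from the continuity of $\zeta$.
\end{proof}

For a small parameter $\kappa>0$, put
\[
K=\kappa^{-2},\qquad\delta=\kappa^4,\qquad G=D(x_0,\kappa^{12}),\qquad Q=\kappa^{-12n-3},\qquad\iota=e^{-1/\sqrt\kappa}.
\]
For the rest of this section, $c$ and $C$ depend only on $\Omega,m,\eta,A,B$, and not on $\kappa$. We take $\kappa$ so small that $G\subset A\cap D_0$ and $m\ge c$ on $G$. Note that $|G|\ll\delta$, $Q\sqrt\iota\ll\delta$ and $e^{-c/\kappa}\ll\iota$ as $\kappa\to0$. Define
\[
(\beta^0,\gamma^0)=
\begin{cases}
(\|m\|_\infty+4,\ 0)&\text{on }A\setminus G,\\[1mm]
\dfrac K{|G|}\Big(\dfrac{(m+1)^2}m,\ \dfrac{m+1}m\Big)&\text{on }G,\\[3mm]
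(0,\ \kappa/|B|)&\text{on }B,\\
(0,\ 0)&\text{elsewhere}.
\end{cases}
\]
Let $q^0$ and $f^0=q^0I$ correspond to these coefficients. We use the following properties, valid for $S\ge0$ and $0<I\le2$.
\begin{itemize}
\item[(a)] The function $f^0$ is Lipschitz in $(S,I)$, and uniformly continuous in $x$ on each of the four sets above.
\item[(b)] On $A\setminus G$ we have $\min\{S,2\}\le q^0\le C$, and $q^0=0$ if $S=0$.
\item[(c)] We have $q^0=-\kappa/|B|$ on $B$, and $q^0=0$ outside $A\cup B$.
\item[(d)] On $G$ we have $q^0=Kg/|G|$, where
\[
|g|\le C,\qquad g\le S-1,\qquad g=k\cdot(S-1-\ell(x)I).
\]
Here $0\le\ell\le C$ and $0<k\le C$, and $k\ge c$ if $S\le2+\ell$.
\end{itemize}
In (d), $\ell=1/m$ and $k=(m+1)/(m+S+I)$. The bound $g\le S-1$ holds because $g$ decreases in $I$ and $(m+1)(S-1)/(m+S)\le S-1$.

We consider smooth positive coefficients $\beta,\gamma\le Q$ and diffusion rates for which
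\[
\mu:=\e+d_I^{-1}+\|\beta-\beta^0\|_1+\|\gamma-\gamma^0\|_1
\]
is small. Such coefficients are obtained by mollifying $\beta^0,\gamma^0$ and adding a small constant. \emph{We first fix $\kappa$ small enough, and then take $\mu$ small enough.} The symbol $o(1)$ denotes a quantity that tends to zero as $\mu\to0$ with $\kappa$ fixed, uniformly in time and over the solutions considered.

By \eqref{comparison} with $s=d_I^{-1/2}$ and by \eqref{kernel}, there is a positive number $\varpi=o(1)$ such that every solution satisfies $|I-i|\le\varpi i$ for $t\ge d_I^{-1/2}$. Define
\[
\Sigma=\Big\{(S,I)\in C(\bar\Omega)^2:\ \int S=1-\iota,\ \ \int I=\iota,\ \ \|S-1\|_\infty\le\delta,\ \ \|I-\iota\|_\infty\le\varpi\iota\Big\}.
\]
This set is nonempty, closed, bounded and convex. For solutions starting in $\Sigma$, \eqref{comparison} also gives $I=(1+o(1))i$ for $t\le d_I^{-1/2}$. Thus, for $t\ge0$ if the solution starts in $\Sigma$, and for $t\ge1$ in general,
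\begin{equation}\label{shadow}
\begin{gathered}
I=(1+o(1))\,i\le2i,\qquad\|f-iq^0\|_1=o(1)\,i,\qquad\frac{i'}i=\int q^0+o(1),\\
\|f\|_\infty\le CQ\,i,\qquad\|f\|_1\le CK\,i,
\end{gathered}
\end{equation}
where $f$ and $q^0$ are evaluated at $(x,S,I)$.

\subsection{The outbreak cycle}
The next three lemmas follow a solution from $\Sigma$ back to $\Sigma$. Put $t_*=4/(\kappa\iota)$.

\begin{lem}[Outbreak]\label{burst}
Let $(S,I)$ start in $\Sigma$. There is a first time $t_1\le t_*$ at which $i=\iota/2$. Moreover, $\max_{[0,t_1]}i\ge1-\eta$ and $\kappa\int_0^{t_1}i\,dt\le|A|+2\delta$. Finally, $S(t_1)\le\sigma_1+Z$, where $Z\ge0$, $\|Z\|_1=o(1)$, and
\[
0\le\sigma_1\le S^\sharp+\one_G+C\delta\ \text{ on }\Omega,\qquad\sigma_1\le e^{-c/\kappa}\ \text{ on }A\setminus G .
\]
\end{lem}

\begin{proof}
With the function $i(t)$ of the given solution, solve for each $x$ the ODE
\[
\p_t\sigma^\pm=-f^0(x,\sigma^\pm,i(t)),\qquad\sigma^\pm(0,x)=1\pm\delta .
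\]
We claim that
\begin{equation}\label{ODE}
\|(S-\sigma^+)_+\|_1+\|(\sigma^--S)_+\|_1=o(1)\quad\text{on }[0,t_*].
\end{equation}
Let $S^\pm$ solve the Neumann problem $\p_tS^\pm=\e\Delta S^\pm-f(x,S^\pm,I)$, $S^\pm(0)=1\pm\delta$, with the given $I$. Then $S^-\le S\le S^+$. By (a), the functions $f^0(\cdot,\sigma^\pm(t),i(t))$, for all $t\le t_*$ and all solutions, are uniformly bounded and equicontinuous on each of the four sets. They therefore lie in a compact subset of $L^1$ independent of $\mu$, on which $P_\tau$ tends to the identity uniformly as $\tau\to0$. Duhamel's formula, (a) and the first relation in \eqref{shadow} give
\[
\|S^\pm(t)-\sigma^\pm(t)\|_1\le o(1)+C_\kappa\int_0^t\|S^\pm-\sigma^\pm\|_1\,ds,\qquad t\le t_* ,
\]
with $C_\kappa$ independent of $\mu$. Gronwall's inequality proves \eqref{ODE}.

On $[0,t_*]$ we now use $u=\int_0^ti\,ds$ as the time variable, so that $\p_u\sigma^\pm=-q^0(x,\sigma^\pm,i)$. By (b) and (c),
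\begin{equation}\label{sigma}
\begin{aligned}
&(1-\delta-Cu)_+\le\sigma^\pm\le(1+\delta)e^{-u}&&\text{on }A\setminus G,\\
&\sigma^\pm=1\pm\delta+\frac{\kappa u}{|B|}\one_B&&\text{on }\Omega\setminus A .
\end{aligned}
\end{equation}
On $G$, (d) gives $1-\delta\le\sigma^\pm\le2+\ell$. There the function $Y=\sigma^\pm-1-\ell i$ solves
\[
\p_uY=-\frac{Kk}{|G|}Y-\ell\,\frac{i'}i,\qquad k\ge c,\qquad\Big|\frac{i'}i\Big|\le CK .
\]
Hence $|Y|\le|Y(0)|+C|G|$, which gives
\begin{equation}\label{gate}
|\sigma^\pm-1-\ell i|\le C\delta\quad\text{on }G .
\end{equation}

By \eqref{ODE}, \eqref{gate} and (d), we have $|\int_Gq^0(x,S,I)|\le CK\delta+o(1)\le C\kappa^2$. By \eqref{sigma}, there is $u_0>0$, independent of $\kappa$, such that $\sigma^-\ge\frac12$ on $A\setminus G$ for $u\le u_0$. For such $u$,
\[
i'/i\ge\tfrac12|A\setminus G|-\kappa-C\kappa^2-o(1)>0,
\]
so $i\ge\iota$. Next, $i=1-\int S$, so \eqref{ODE} and \eqref{sigma} give
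\begin{equation}\label{i}
|A|(1-e^{-u})-\kappa u-C\delta\le i\le|A|-\kappa u+2\delta\quad\text{on }[0,t_*].
\end{equation}
If $i>\iota/2$ on $[0,t_*]$, then $\kappa u(t_*)\ge2$, contradicting the upper bound. Thus $t_1\le t_*$ exists, and $\kappa u(t_1)\le|A|+2\delta$.

The lower bound in \eqref{i} is concave in $u$ and exceeds $\iota$ at both ends of $[u_0,|A|/(2\kappa)]$. Therefore $u(t_1)\ge|A|/(2\kappa)$. At $u=\kappa^{-1/2}$ the lower bound exceeds $1-\eta$. The remaining assertions follow from \eqref{ODE}--\eqref{gate} with $\sigma_1=\sigma^+(t_1)$ and $Z=(S(t_1)-\sigma_1)_+$.
\end{proof}

\begin{lem}[Quiescence]\label{quiet}
In the setting of Lemma \ref{burst}, let $t_2=t_1+1/(\kappa\e)$. Then $i<\iota$ on $[t_1,t_2]$, and
\[
\int_{t_1}^{t_2}i\,dt\le\sqrt\iota,\qquad i(t_2)\le e^{-1/(\kappa\e)},\qquad\|S(t_2)-1\|_\infty\le\delta/2 .
\]
\end{lem}

\begin{proof}
Put $\tau=\e(t-t_1)$ and $v(t)=\int_{t_1}^ti\,ds$. We work on the largest interval $[t_1,t']\subset[t_1,t_2]$ on which $v\le\sqrt\iota$. By Duhamel's formula and \eqref{shadow},
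\begin{equation}\label{duhamel}
S(t)=P_\tau S(t_1)+E,\qquad\|E\|_\infty\le CQv\le\delta/4,\qquad\|E\|_1\le CKv .
\end{equation}
Using $g\le S-1$, Lemma \ref{burst} and $K\delta=\kappa^2$, we obtain
\begin{equation}\label{gate2}
\int_Gq^0\le\frac K{|G|}\int_G\big(P_\tau S^\sharp+P_\tau\one_G-1\big)+C\kappa^2 .
\end{equation}

\smallskip\noindent{\bf Case 1: $\tau\le\kappa^8$.}
On $G$ we have $P_\tau\one_G\le1$ and, by \eqref{kernel}, $P_\tau S^\sharp\le Ce^{-c/\tau}$. So $\int_Gq^0\le C\kappa^2$. Choose a smooth function $0\le\xi\le1$, supported in $A\setminus G$ at distance at least $\kappa^2$ from $\p A\cup G$, such that
\[
\int_A(1-\xi)\le C\kappa^2,\qquad|\Delta\xi|\le C\kappa^{-4}.
\]
On the support of $\xi$, Lemma \ref{burst} and \eqref{kernel} give $P_\tau\sigma_1\le e^{-c/\kappa}+Ce^{-c\kappa^4/\tau}\le Ce^{-c/\kappa}$. Therefore $W=i+\int\xi S$ satisfies
\[
W'=\int(1-\xi)f+\e\int S\Delta\xi\le(-\kappa+C\kappa^2)\,i+C\e\kappa^{-4}\big(e^{-c/\kappa}+o(1)+Kv\big).
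\]
Also $W(t_1)\le\iota/2+e^{-c/\kappa}+o(1)$. Since $v$ is increasing and $\tau\kappa^{-4}K\le\kappa^2$, integration gives
\[
W+(\kappa-C\kappa^2)v\le\iota/2+Ce^{-c/\kappa}+o(1)\le3\iota/4 .
\]
Hence $i<\iota$ and $v\le\iota/\kappa$ in this range.

\smallskip\noindent{\bf Case 2: $\kappa^8\le\tau\le1/\kappa$.}
By \eqref{kernel} and $P_s\one_G\le1$, we have $\|P_s\one_G\|_\infty\le C\kappa^{12}(1+s^{-1/2})$. Thus
\[
K\int_0^{1/\kappa}\|P_s\one_G\|_\infty\,ds\le C\kappa^9\le C\tau .
\]
Outside $G$ we have $q^0\le C$. We integrate the formula for $i'/i$ in \eqref{shadow}, using \eqref{gate2}, Lemma \ref{potential} and $\min\{\tau,1\}\ge\kappa\tau$. This gives
\[
\e\log\frac{i(t)}{i(t_1)}\le C\tau-c_0K\min\{\tau,1\}\le\Big(C-\frac{c_0}\kappa\Big)\tau\le-\tau .
\]
So $i(t)\le\frac\iota2e^{-(t-t_1)}$ in this range.

\smallskip
The two cases give $v(t')\le\iota/\kappa+\iota<\sqrt\iota$, and hence $t'=t_2$. Since $\int S(t_1)=1-\iota/2$, it follows from \eqref{duhamel} and \eqref{kernel} that $\|S(t_2)-1\|_\infty\le Ce^{-c/\kappa}+\iota+\delta/4\le\delta/2$.
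\end{proof}

\begin{lem}[Return]\label{growth}
Suppose that a solution satisfies $\|S(t_2)-1\|_\infty\le\delta/2$ and $i(t_2)<\iota$ at some time $t_2\ge1$. Then it lies in $\Sigma$ at some time $t_3>t_2$. On $[t_2,t_3]$ we have $i'\ge ci$ and $\|S-1\|_\infty\le\delta$.
\end{lem}

\begin{proof}
As long as $\|S-1\|_\infty\le\delta$ and $i\le\iota$, properties (b)--(d) give
\[
i'/i\ge\tfrac12|A\setminus G|-\kappa-CK\delta-o(1)\ge c .
\]
During this time $\int_{t_2}^ti\,ds\le C\iota$, so Duhamel's formula gives $\|S-1\|_\infty\le\delta/2+CQ\iota<\delta$. Thus $i$ reaches $\iota$ while $\|S-1\|_\infty<\delta$, and at that moment the solution lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outbreaks}]
Fix $\kappa$, and then fix $\beta,\gamma$ and a large $d_I$ so that Lemmas \ref{burst}--\ref{growth} hold for all sufficiently small $\e$. We have $H^-\ne\emptyset$ because $\int_B(\gamma-\beta)=\kappa+o(1)$. Multiplying $d_S,d_I,\beta,\gamma$ by a common constant only rescales time. So it is enough to prove the theorem for this value of $d_I$.

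(i) If $\|S_0-1\|_\infty+\|I_0\|_\infty\le\rho$, then $\|S-1\|_\infty+\|I\|_\infty\le Ce^{CQ}\rho$ for $t\le1$. For small $\rho$, independent of $\e$, Lemma \ref{growth} applies at time $1$, and the solution enters $\Sigma$. By the three lemmas it then returns to $\Sigma$ infinitely often. In each cycle $i$ reaches $1-\eta$ and later falls to $e^{-1/(\kappa\e)}$ or below.

(ii) For data in $\Sigma$, consider the times $t_1<t_2<t_3$ of the lemmas. For small $\e$ we have $t_1\le t_*<t_2$. Then $t_3$ is the first time after $t_*$ at which $i=\iota$, and $i'(t_3)>0$. Hence $t_3$ depends continuously on the data. Since $i(t_2)\ge\iota e^{-CQt_2}$, Lemma \ref{growth} gives $t_3-t_2\le CQt_2$. Therefore
\[
1/(\kappa\e)\le t_3\le CQ/(\kappa\e).
\]
The map $(S_0,I_0)\mapsto(S(t_3),I(t_3))$ from $\Sigma$ to $\Sigma$ is continuous, and its image is precompact by parabolic regularity. Schauder's theorem gives a fixed point, and hence a solution of period $t_3$. This solution has $i<\iota$ on an interval of length $1/(\kappa\e)$, while $\max i\ge1-\eta>\iota$. So its minimal period is at least $1/(\kappa\e)$.
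\end{proof}

Corollary \ref{dichotomy} follows at once from Theorems \ref{suppression} and \ref{outbreaks}.

\begin{proof}[Proof of Theorem \ref{massaction}]
Normalizing the mean density now multiplies $\beta$ by a constant, and the required inequality becomes $\int\gamma/\beta>1$. Take any $x_0\in\Omega$, define $A,B,G$ as before, and put $M=2+4/|B|$. We first consider the truncated rate $q=\beta\min\{S,M\}-\gamma$. Let
\[
\beta^0=\one_{A\setminus G}+\frac K{|G|}\one_G,\qquad\gamma^0=\frac\kappa{|B|}\one_B+\frac K{|G|}\one_G .
\]
Then $|q|\le CQ$, and (a)--(d) hold with $g=\min\{S,M\}-1$ and $\ell=0$. So \eqref{shadow}, Lemmas \ref{burst}--\ref{growth} and the proof of Theorem \ref{outbreaks} apply to the truncated system.

Obtain $\beta,\gamma$ from $\beta^0,\gamma^0$ by using the same mollifier and adding the same constant. Then $\gamma\le\beta+\kappa/|B|$, so $-f\le2\kappa i/|B|$ wherever $S\ge1$. During a cycle starting in $\Sigma$, the three lemmas give $\kappa\int_0^{t_3}i\,dt\le2$. By comparison,
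\[
S(t,\cdot)\le2+\frac{2\kappa}{|B|}\int_0^ti\,ds\le M,\qquad0\le t\le t_3 .
\]
Before the first entry into $\Sigma$ we have $S\le1+\delta$. The truncation is therefore inactive along all the solutions constructed. Finally, $\gamma/\beta\to\infty$ in measure on $B$ as $\mu\to0$, so $\int\gamma/\beta>1$ for small $\mu$.
\end{proof}

\section{Proof of main results for small $d_I$}

In this section $d_S$ is fixed, and $c,C$ are independent of $d_I$ and of the solution. We first extend the bounds of \cite[Theorem 2.4]{PSW} to $d_I>0$.

\begin{lem}\label{bounds}
Every solution satisfies $c\le S\le C$ and $I\le C$ for all large $t$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{comparison} and \eqref{mass}. Since $f\le\beta S-\gamma I$,
\[
\|I(t)\|_\infty\le e^{-ct}\|I_0\|_\infty+C\int_0^te^{-c(t-s)}\|S(s)\|_\infty\,ds .
\]
Since $-f\le\gamma I$, Duhamel's formula, \eqref{kernel} and $\int(S+I)=1$ give, for $t\ge1$,
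\[
\|S(t)\|_\infty\le C+C\sup_{[t-1,t]}\|I\|_{n+1}\le C+C\sup_{[t-1,t]}\|I\|_\infty^{n/(n+1)} .
\]
Taking suprema over $[0,t]$ shows that the solution is bounded. Taking upper limits as $t\to\infty$ then gives the uniform bound.
\end{proof}

We use the following standard facts on logistic equations; see \cite[Chapter 3]{CC} and \cite{HLMV}. Let $\sigma\in C^1(\bar\Omega)$ be positive. The function $q(x,\sigma,w)$ is strictly decreasing in $w$ and negative for large $w$. Consequently the Neumann problem
\begin{equation}\label{logistic}
\p_tw=d_I\Delta w+f(x,\sigma,w)
\end{equation}
has at most one positive steady state. All positive solutions converge uniformly to it if it exists, and to zero otherwise. If $\sigma$ is a constant, this limit tends uniformly to $\Theta_\sigma$ as $d_I\to0$.

\begin{proof}[Proof of Theorem \ref{smalldI}]
(i) Take any sequence of values $d_I=d_k\to0$ and any corresponding solutions $(S_k,I_k)$. By Lemma \ref{bounds}, along a subsequence,
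\[
\limsup_{t\to\infty}\max_{\bar\Omega}S_k\to\overline\sigma,\qquad
\liminf_{t\to\infty}\min_{\bar\Omega}S_k\to\underline\sigma,\qquad0<\underline\sigma\le\overline\sigma<\infty .
\]
By comparison with \eqref{logistic}, there are $\eta_k\to0$ such that, for each $k$ and all large $t$,
\begin{equation}\label{box}
\underline\sigma-\eta_k\le S_k\le\overline\sigma+\eta_k,\qquad
\Theta_{\underline\sigma}-\eta_k\le I_k\le\Theta_{\overline\sigma}+\eta_k .
\end{equation}
It suffices to prove that $\underline\sigma=\overline\sigma=\sigma^*$. The identity
\[
f=\frac{\gamma I}{m+S+I}\big((R-1)S-m-I\big)
\]
shows that $f(x,\overline\sigma,I)\ge0$ for $0\le I\le\Theta_{\overline\sigma}$, and that $f(x,\underline\sigma,I)\le-c(I-\Theta_{\underline\sigma})^2$ for $\Theta_{\underline\sigma}\le I\le C$. Since $f$ is Lipschitz, the nonnegative functions $y_k=S_k-\underline\sigma+\eta_k$ and $z_k=\overline\sigma+\eta_k-S_k$ satisfy
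\[
(\p_t-d_S\Delta+C)y_k\ge c(I_k-\Theta_{\underline\sigma})^2-C\eta_k,\qquad
(\p_t-d_S\Delta+C)z_k\ge-C\eta_k .
\]

Choose $t_k$ so that \eqref{box} and the bounds of Lemma \ref{bounds} hold on $J_k=[t_k-2,t_k]$, and $\min y_k(t_k,\cdot)\to0$. Duhamel's formula and the positive lower bound of the heat kernel give
\[
\int_{t_k-2}^{t_k-1}\int\big(y_k+(I_k-\Theta_{\underline\sigma})^2\big)\,dt\le C\big(\min y_k(t_k,\cdot)+\eta_k\big)\to0 .
\]
Conservation of mass yields $\underline\sigma+\int\Theta_{\underline\sigma}=1$, so $\underline\sigma=\sigma^*$. Next choose $t_k$ in the same way with $\min z_k(t_k,\cdot)\to0$. Then $\int z_k(t_k-1,\cdot)\to0$. Conservation of mass and \eqref{box} yield $\overline\sigma+\int\Theta_{\sigma^*}\le1$, so $\overline\sigma\le\sigma^*$.

\smallskip
(ii) Since $H^+\ne\emptyset$, the basic reproduction number exceeds one for small $d_I$, and there is a unique endemic equilibrium \cite{ABLN,PL}. Suppose that, for some $d_k\to0$, there are solutions $(S_k,I_k)$ that do not converge to the equilibria $(S_k^*,I_k^*)$. Put $h=(R-1)_+$. By (i),
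\[
(S_k^*,I_k^*)\to(\sigma^*,h\sigma^*)\ \text{ uniformly},\qquad
\rho_k:=\limsup_{t\to\infty}\|S_k/S_k^*-1\|_\infty\to0 .
\]
As $m\equiv0$, the function $f$ is homogeneous of degree one in $(S,I)$. So for $0<\rho<1$, the positive steady state of \eqref{logistic} with $\sigma=(1\pm\rho)S_k^*$ is $(1\pm\rho)I_k^*$. Comparing and letting $\rho\downarrow\rho_k$, we get
\[
\limsup_{t\to\infty}\|I_k/I_k^*-1\|_\infty\le\rho_k .
\]
In particular, $\rho_k>0$. Set $\phi_k=(S_k-S_k^*)/\rho_k$ and $\psi_k=(I_k-I_k^*)/\rho_k$. After translating time, we may assume that
\[
|\phi_k|\le2S_k^*,\quad|\psi_k|\le2I_k^*\quad\text{for }t\ge-k,\qquad\|\phi_k(0,\cdot)\|_\infty\ge c .
\]

Let $b$ and $r$ be the values of $f_S$ and $f_I$ at $(x,\sigma^*,h\sigma^*)$. Then
\[
\frac{f(x,S_k,I_k)-f(x,S_k^*,I_k^*)}{\rho_k}-(b\phi_k+r\psi_k)\to0\quad\text{uniformly for }t\ge-k .
\]
By parabolic $L^p$ estimates, along a subsequence $\phi_k\to\phi$ locally uniformly on $\mathbb R\times\bar\Omega$, with $\phi(0,\cdot)\not\equiv0$. Also $\psi_k\to hv$ weakly-$*$, where $v$ is bounded and is set to zero outside $H^+$. Outside $H^+$ we have $b=h=0$. On $H^+$ we have $0<b\le Ch$, and Euler's identity gives $b+rh=0$. Since $d_k\Delta\psi_k\to0$ in distributions, the limit satisfies, for $t\in\mathbb R$,
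\[
\p_t\phi=d_S\Delta\phi-b(\phi-v),\qquad h\,\p_tv=b(\phi-v),\qquad\p_\nu\phi=0,\qquad\int(\phi+hv)=0 .
\]
Thus the bounded function $\mathcal E=\frac12\int(\phi^2+hv^2)$ obeys
\[
\mathcal E'=-d_S\int|\nabla\phi|^2-\int b(\phi-v)^2 .
\]
The right-hand side must tend to zero along some sequence $t_j\to-\infty$. Along a subsequence, $\phi(t_j)$ then tends in $L^2$ to a constant, and $v(t_j)$ tends in measure on $H^+$ to the same constant. This constant is zero because $\int(\phi+hv)=0$. So $\mathcal E(t_j)\to0$. Since $\mathcal E$ is nonnegative and nonincreasing, $\mathcal E\equiv0$. This contradicts $\phi(0,\cdot)\not\equiv0$.
\end{proof}

\section{Discussion and Conclusion}

\subsection{Restricting the movement of susceptible individuals}
The two cases of Corollary \ref{dichotomy} differ in how a rare infection responds to the susceptible density. Under standard incidence its local growth rate is $\beta-\gamma$ wherever $S\gg I$, however small $S$ is. The infection therefore cannot remain below $e^{-C/\sqrt{d_S}}$, and it recovers before diffusion has rebuilt the susceptible population. Under saturated incidence or mass action, the growth rate depends on the size of $S$. The infection can then fall to $e^{-c/d_S}$ and stay negligible until the susceptible population is fully restored.

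In the second case the restriction still makes the time average of $I$ small, but it may do so only by spacing the outbreaks further apart. In the environments of Theorem \ref{outbreaks}, the infected density tends to zero when $d_S=0$, by \cite[Theorem 2.3]{PSW}. Hence its convergence as $d_S\to0$ cannot be uniform in time.

\subsection{Restricting the movement of infected individuals}
For this strategy the parabolic-ODE system with $I_0>0$ is a reliable guide. By Theorem \ref{smalldI}, the infection eventually settles on the set where $(R-1)\sigma^*>m$, up to an error that vanishes with $d_I$. Under standard incidence, oscillations such as those in \cite{LSZZ} disappear in any fixed environment once $d_I$ is small enough.

\subsection{Remaining questions}
We do not claim that the exponent $1/8$ is optimal, and it would be interesting to know whether it can be replaced by $1$. The environments in Theorems \ref{outbreaks} and \ref{massaction} are specially constructed. We have not characterized all environments with recurrent outbreaks, nor proved that the periodic orbit is unique or stable. Finally, we have not proved Theorem \ref{smalldI}(ii) for $m\not\equiv0$.

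\begin{thebibliography}{99}

\bibitem{ABLN} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.

\bibitem{BDLZ} X. Bai, W. Du, F. Li and M. Zhou, Stability analysis of an SIS epidemic model in heterogeneous environment, \emph{CSIAM Trans. Life Sci.} 1 (2025), 280--298.

\bibitem{CC} R. S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

\bibitem{CS} K. Castellano and R. B. Salako, On the effect of lowering population's movement to control the spread of an infectious disease, \emph{J. Differential Equations} 316 (2022), 1--27.

\bibitem{Erneux} T. Erneux, Q-switching bifurcation in a laser with a saturable absorber, \emph{J. Opt. Soc. Amer. B} 5 (1988), 1063--1069.

\bibitem{GLPZ} D. Gao, C. Lei, R. Peng and B. Zhang, A diffusive SIS epidemic model with saturated incidence function in a heterogeneous environment, \emph{Nonlinearity} 37 (2024), 025002.

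\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque 336, 2011.

\bibitem{HLMV} V. Hutson, J. L\'opez-G\'omez, K. Mischaikow and G. Vickers, Limit behaviour for a competing species problem with diffusion, in \emph{Dynamical Systems and Applications}, World Scientific, 1995, 343--358.

\bibitem{HSV} V. Hutson, W. Shen and G. T. Vickers, Estimates for the principal spectrum point for certain time-dependent parabolic operators, \emph{Proc. Amer. Math. Soc.} 129 (2001), 1669--1679.

\bibitem{JKPS} H. Jard\'on-Kojakhmetov, C. Kuehn, A. Pugliese and M. Sensi, A geometric analysis of the SIR, SIRS and SIRWS epidemiological models, \emph{Nonlinear Anal. Real World Appl.} 58 (2021), 103220.

\bibitem{LSZZ} F. Li, P. Song, K. Zhang and M. Zhou, Time-periodic solutions of an SIS epidemic model, arXiv:2610.29062.

\bibitem{Peng} R. Peng, Asymptotic profiles of the positive steady state for an SIS epidemic reaction-diffusion model. Part I, \emph{J. Differential Equations} 247 (2009), 1096--1119.

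\bibitem{PL} R. Peng and S. Liu, Global stability of the steady states of an SIS epidemic reaction-diffusion model, \emph{Nonlinear Anal.} 71 (2009), 239--247.

\bibitem{PSW} R. Peng, R. Salako and Y. Wu, Long-time dynamics of a parabolic-ODE SIS epidemic model with saturated incidence mechanism, arXiv:2503.21131.

\bibitem{SW} R. B. Salako and Y. Wu, On degenerate reaction-diffusion epidemic models with mass action or standard incidence mechanism, arXiv:2311.06434.

\bibitem{WZ} Y. Wu and X. Zou, Asymptotic profiles of steady states for a diffusive SIS epidemic model with mass action infection mechanism, \emph{J. Differential Equations} 261 (2016), 4424--4447.

\end{thebibliography}

\end{document}
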